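\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\bf proof:}}{\hfill\rule{1mm}{3mm}\par\medskip}

\newcommand{\IZFR}{\ensuremath{\mathrm{IZF}_R}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\wf}{\mathrm{wf}}
\newcommand{\ep}{\mathrel{\varepsilon}}
\newcommand{\val}[1]{[\![#1]\!]}

\begin{document}

\title{The Strength of Models of Intuitionistic ZF\\ with Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Classically it makes no difference whether ZF is axiomatized with
Replacement or with Collection. Intuitionistically it does. With
Replacement one gets the theory \IZFR, which has the existence
property \cite{My}. With Collection one gets IZF, in which Friedman
\cite{F1} interpreted ZF by a double negation translation. Friedman and
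\v{S}\v{c}edrov \cite{FS} used a Kripke model to show that Replacement
does not imply Collection. Lubarsky \cite{Lu} later drew on their
technique in separating Exponentiation, Subset Collection and Power Set.

None of this determines the consistency strength of \IZFR\ (see
\cite{Mo}, \cite{Je}). Friedman's translation needs Collection to
verify the translation of Replacement. It has been conjectured that the
loss is real, and that ZF proves the consistency of \IZFR. The
conjecture is usually credited to \cite{FS}. The natural way to prove it
would be to build, within ZF, a Kripke, topological or realizability
model of \IZFR. Such a model could have no classical node, as that node
would be a model of ZF. But there are many frames and spaces with no
classical part, so there would seem to be plenty of room.

In this paper we show that the ordinary constructions leave no room. ZF
is consistent as soon as \IZFR\ has a model of any one of the following
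kinds.
\begin{enumerate}
\item A Kripke model over a well-ordered or well-quasi-ordered frame,
or more generally a model over a Noetherian space. Here the sets, and
even the integers, may be non-standard.
\item A model with standard integers over a Hausdorff space, which
contains a countable neighborhood base of one point. Likewise a Kripke
model with standard integers over a tree of height $\omega$, which
contains one infinite branch.
\item A Kripke model with well-founded nodes over any linear frame, or a
well-founded Kripke model over any directed frame.
\item A well-founded realizability model over any partial combinatory
algebra.
\end{enumerate}
By G\"odel's second theorem, if ZF is consistent then it does not prove
that any such model exists.

We do not settle the conjecture. Every consistent theory has a Kripke
model over a countable tree, but that model need not be on our list.
What is shown is that a semantic proof of the conjecture would have to
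use a model of none of these kinds.

In the next section we give a criterion, inside \IZFR, for a variant of
Friedman's translation to work. The three sections after that verify the
criterion in the models above. In the final section we observe, as a
by-product, that models of the first kind satisfy all the $\Pi^0_2$
theorems of ZF.

The translation is that of \cite{F1}, with a proposition $q$ in place of
falsity, as in \cite{F2}, \cite{FS} and \cite{Lu}. When $q$ is falsity
itself, our criterion is close to two earlier results. Powell \cite{Po}
interpreted ZF in \IZFR\ plus the Axiom of Double Complement, and Jeon
and Hanson \cite{JH} verified that axiom in the full Kripke models over
linear frames and showed that realizability preserves it. Carneiro
\cite{Ca} used recursion on accessibility in place of choice to prove
Con(ZF) in type theory, and reduced his use of Excluded Middle to the
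well-foundedness of the double negation reading of membership. The new
point here is that $q$ may be any statement of the form ``the graph
$\Gamma$ is well-founded'', because taking a product with $\Gamma$ turns
well-foundedness modulo $q$ into real well-foundedness. We are then free
to choose $q$ to suit the model.

The axioms of \IZFR\ are Extensionality, Empty Set, Pair, Union,
Infinity, Power Set, full Separation, Set Induction and Replacement.
Models are sets, and the meta-theory is ZFC. Since ZFC is equiconsistent
with ZF, the use of Choice does not affect the appeal to G\"odel's
theorem.

\section{A final graph yields ZF}

Throughout this section we work in \IZFR.

Any set $G$ can be read as a graph: $\gamma'<\gamma$ means
$\langle\gamma',\gamma\rangle\in G$, and then $\gamma'$ is a predecessor
of $\gamma$. Let $A$ be the least subset of the field of $G$ that
contains every member of the field all of whose predecessors it
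contains. This exists by Power Set and Separation. For any set $\gamma$,
write $\Acc(G,\gamma)$, and call $\gamma$ accessible, if all
predecessors of $\gamma$ are in $A$. We use three standard facts.
\begin{itemize}
\item[(A1)] $\Acc(G,\gamma)\leftrightarrow\forall\gamma'<\gamma\;\Acc(G,\gamma')$.
\item[(A2)] If $\forall\gamma\,((\forall\gamma'<\gamma\;\psi(\gamma'))\to\psi(\gamma))$,
then $\psi$ holds of every accessible $\gamma$. Here $\psi$ is any formula.
\item[(A3)] Functions can be defined by recursion on any set of
accessible points that is closed under predecessors. In particular there
is a function $\rho$ on $A$ with
$\rho(\gamma)=\{\rho(\gamma')\mid\gamma'<\gamma\}$.
\end{itemize}
Replacement suffices for (A3), because the partial solutions of a
recursion are unique.

A {\em pointed graph} is a pair $\Gamma=(G,\gamma_0)$, and $\wf(\Gamma)$
stands for $\Acc(G,\gamma_0)$. Fix $\Gamma$, and let $q$ be
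$\wf(\Gamma)$. Write $J\phi$ for $(\phi\to q)\to q$, and call $\phi$
{\em stable} if $J\phi\to\phi$. The stable formulas include $q$ and
every $J\phi$. They are closed under $\wedge$ and $\forall$, and under
implication from an arbitrary hypothesis. When the goal is stable, an
assumption $J\phi$ may be used as if it were $\phi$.

Call $\Gamma$ {\em final} if, for every pointed graph $\Delta$ such that
$q\to\wf(\Delta)$, the statement $\wf(\Delta)$ is stable. The simplest
case is the {\em loop}, one vertex which is its own predecessor. There
$q$ is false, and finality says that $\neg\neg\wf(\Delta)\to\wf(\Delta)$
for all $\Delta$.

Define $\approx$ and $\ep$ by
\begin{align*}
x\approx y &\;\leftrightarrow\;
(\forall u\in x\;J\,\exists v\in y\;u\approx v)\wedge
(\forall v\in y\;J\,\exists u\in x\;u\approx v),\\
x\ep y &\;\leftrightarrow\; J\,\exists v\in y\;x\approx v.
\end{align*}
The first line is a legitimate definition. On any transitive set it
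describes a fixed point of a monotone operator on relations. Such a
fixed point exists by Power Set, and by Set Induction any two of them
agree where both are defined. Both $\approx$ and $\ep$ are stable. By
Set Induction, $\approx$ is an equivalence relation. It follows that
$\ep$ respects $\approx$ in both arguments, and that
\begin{equation}\label{ext}
x\approx y\;\leftrightarrow\;\forall z\,(z\ep x\leftrightarrow z\ep y).
\end{equation}

Write classical formulas with $\bot,\wedge,\to,\forall$ as the
primitives. Let $\phi^q$ be the result of replacing $\bot$, $=$ and
$\in$ in $\phi$ by $q$, $\approx$ and $\ep$. Every $\phi^q$ is stable
and respects $\approx$. Hence the translation turns deductions in
classical logic with equality into intuitionistic deductions. Note that
$(\exists x\,\phi)^q$ is equivalent to $J\,\exists x\,\phi^q$.

\begin{lemma}\label{zer}
The translation of every axiom of {\rm ZF} other than Replacement holds.
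\end{lemma}

\begin{proof}
Extensionality: This is (\ref{ext}).

Pair and Union: We have $x\ep\{x,y\}$ and $y\ep\{x,y\}$. If
$z\ep y\ep a$ then $z\ep\bigcup a$.

Infinity: We have $\emptyset\ep\omega$, and $z\ep\emptyset$ implies $q$.
If $x\ep\omega$, then, the goal being stable, we may assume that
$x\approx n$ for some $n\in\omega$. Then $n\cup\{n\}\ep\omega$, and
$z\ep n\cup\{n\}$ iff $J(z\ep x\vee z\approx x)$.

Separation: Let $b=\{u\in a\mid\phi^q(u)\}$. Since $\phi^q$ is stable
and respects $\approx$, we have $z\ep b$ iff $z\ep a\wedge\phi^q(z)$.

Power Set: By the previous case and (\ref{ext}),
\begin{equation}\label{pow}
\mbox{if }\forall z\,(z\ep b\to z\ep a)\mbox{ then }
b\approx\{u\in a\mid u\ep b\},\mbox{ and so } b\ep{\cal P}(a).
\end{equation}

Foundation: We take this in the form of Set Induction. Let $\psi$ be any
stable formula that respects $\approx$. Then $\forall y\in x\;\psi(y)$
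implies $\forall y\ep x\;\psi(y)$. So if
$\forall x\,((\forall y\ep x\;\psi(y))\to\psi(x))$, then
$\forall x\,\psi(x)$ by Set Induction. We call this $\ep$-induction.
\end{proof}

The difficulty with Replacement is that a function in the sense of the
translation has values that are unique only up to $\approx$. The sets
equivalent to a given one may form a proper class, and Friedman uses
Collection to bound enough of them. We will instead attach to each
$\approx$-class a canonical set which contains one of its members. One
would like to build that set by recursion on $\ep$. But $\ep$-induction
is available only for stable formulas, and the existence of a set is not
a stable statement. The graph $\Gamma$ repairs this.

\begin{lemma}\label{canon}
If $\Gamma$ is final, then there is a definable function $c$ on the
universe such that $x\approx y\to c(x)=c(y)$, and $x\ep c(x)$, for all
$x$ and $y$.
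\end{lemma}

\begin{proof}
Let $Z$ consist of those $\gamma$, among $\gamma_0$ and the field of
$G$, for which $q\to\Acc(G,\gamma)$. Then $\gamma_0\in Z$, and $Z$ is
closed under predecessors by (A1). By finality, $\Acc(G,\gamma)$ is
stable for each $\gamma\in Z$.

Call $\gamma\in Z$ {\em live} if $\Acc(G,\gamma)\to q$. So $\gamma_0$ is
live. We claim that
\begin{equation}\label{live}
\mbox{if $\gamma$ is live, then }J\,\exists\gamma'<\gamma\;(\gamma'\mbox{ is live}).
\end{equation}
For suppose that the existence of a live predecessor of $\gamma$ implies
$q$. This says that $J\Acc(G,\gamma')$ for every $\gamma'<\gamma$. By
stability each such $\gamma'$ is accessible. Hence so is $\gamma$, and
$q$ follows because $\gamma$ is live.

Now let $T$ be a transitive set. If $x'\ep x\ep T$ then $x'\ep T$. For
$x\ep T$ let
\[ [x]=\{u\in T\mid u\approx x\}. \]
If $x\approx y$ then $[x]=[y]$. Conversely, suppose $x\ep T$ and
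$[x]=[y]$. Since $x\approx y$ is stable, we may take $u\in T$ with
$u\approx x$. Then $u\in[y]$, so $x\approx y$. The sets $[x]$ with
$x\ep T$ form a subset $T^*$ of ${\cal P}(T)$, by Separation. Let $H$ be
the graph on $Z\times T^*$ in which the predecessors of $(\gamma,[x])$
are the pairs $(\gamma',[x'])$ with $\gamma'<\gamma$ and $x'\ep x$. This
does not depend on the representative $x$.

Every point of $Z\times T^*$ is accessible in $H$. To see this, note
first that, by (A2) for $G$, if $\gamma\in Z$ is accessible in $G$ then
every $(\gamma,s)$ is accessible in $H$. So $q$ implies
$\Acc(H,(\gamma,s))$ for all $(\gamma,s)\in Z\times T^*$. By finality,
each of these statements is stable. Therefore the formula
\[ x\ep T\;\to\;\forall\gamma\in Z\;\Acc(H,(\gamma,[x])) \]
is stable. It respects $\approx$, and by (A1) it holds of $x$ whenever
it holds of all $x'\ep x$. So it holds of all $x$, by $\ep$-induction.

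By (A3) there is a function $c_T$ on $Z\times T^*$ with
\[
c_T(\gamma,[x])={\cal P}\Big(\bigcup\{c_T(\gamma',[x'])\mid
\gamma'<\gamma,\ x'\ep x\}\Big).
\]
Let $T'$ be another transitive set, with its own brackets $[x]'$. Apply
(A2) for $H$ to the following property of $(\gamma,s)$: whenever
$x\ep T$, $x\ep T'$ and $[x]=s$, we have
$c_T(\gamma,s)=c_{T'}(\gamma,[x]')$. The inductive step is immediate
from the two recursions. So the value $c_T(\gamma,[x])$ is the same for
all transitive $T$ with $x\ep T$. There is such a $T$, namely the
transitive closure of $\{x\}$. Call the common value $c(\gamma,x)$. If
$x\approx y$, then one $T$ serves for both, and so
$c(\gamma,x)=c(\gamma,y)$.

Finally we show that $x\ep c(\gamma,x)$ for all live $\gamma$. As a
property of $x$ this is stable and respects $\approx$, so we may use
$\ep$-induction. Let $\gamma$ be live. By (\ref{live}) we may assume that
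it has a live predecessor $\gamma'$. We have $c(\gamma,x)={\cal P}(U)$,
where $U$ includes $c(\gamma',x')$ for each $x'\ep x$. By the inductive
hypothesis, $x'\ep U$ for each $x'\ep x$. By (\ref{pow}),
$x\ep{\cal P}(U)$.

So $c(x)=c(\gamma_0,x)$ is as required.
\end{proof}

\begin{theorem}\label{final}
For each theorem $\phi$ of {\rm ZF}, \IZFR\ proves that if $\Gamma$ is
final then $\phi^q$. In particular, if {\rm ZF} is inconsistent, then
\IZFR\ proves $\wf(\Gamma)$ for every final $\Gamma$.
\end{theorem}

\begin{proof}
By Lemma \ref{zer} only Replacement remains. Suppose that, for $x\ep a$,
$\phi^q(x,y)$ and $\phi^q(x,y')$ imply $y\approx y'$. We need a set $b$
such that $x\ep a$ and $\phi^q(x,y)$ imply $y\ep b$.

Let $a'=\{x\in a\mid\exists y\,\phi^q(x,y)\}$. By Lemma \ref{canon}, for
each $x\in a'$ there is exactly one $z$ such that
$\exists y\,(\phi^q(x,y)\wedge z=c(y))$. By Replacement these $z$ form a
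set. Let $b$ be its union. Now suppose $x\ep a$ and $\phi^q(x,y)$. Since
$y\ep b$ is stable, we may take $x_0\in a$ with $x_0\approx x$. Then
$\phi^q(x_0,y)$, so $x_0\in a'$ and $c(y)\subseteq b$. As $y\ep c(y)$,
we get $y\ep b$.

For the last assertion, take $\phi$ to be $\bot$.
\end{proof}

So to show that ZF is consistent, it suffices to find a point of a model
of \IZFR\ at which some $\Gamma$ is final and $\wf(\Gamma)$ is not true.

\section{Noetherian models yield ZF}

We treat Kripke and topological models together. A {\em model over} a
non-empty space $X$ consists of a set $D$, an open set $E(a)$ for each
$a\in D$ (the points where $a$ exists), and open sets $\val{a\in b}$ and
$\val{a=b}$. The value $\val{\phi}$ is defined as usual, and
$x\models\phi$ means $x\in\val{\phi}$. We write $U\models\phi$ if
$U\subseteq\val{\phi}$. Thus:
\begin{itemize}
\item $x\models\phi\to\psi$ iff $U\cap\val{\phi}\subseteq\val{\psi}$ for
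some neighborhood $U$ of $x$;
\item $x\models\forall v\,\phi(v)$ iff, for some neighborhood $U$ of $x$,
$U\cap E(a)\subseteq\val{\phi(a)}$ for all $a\in D$;
\item $x\models\exists v\,\phi(v)$ iff $x\in E(a)\cap\val{\phi(a)}$ for
some $a\in D$.
\end{itemize}
The axioms of \IZFR\ and of equality are required to hold at every
point. A Kripke model is a model over a partial order whose open sets
are the upward closed sets. A Beth model is a model over the space of
paths through a tree. A {\em pointed graph over} an open set $U$ is a
pair of members of $D$ that exist throughout $U$.

Nothing else is assumed. In particular $D$ need not consist of names
built by a recursion in the meta-theory, and it need not be well-founded
in any sense.

A space is {\em Noetherian} if every non-empty family of closed sets has
a minimal member. Subspaces of Noetherian spaces are Noetherian. A
Kripke frame is Noetherian exactly when it is well-quasi-ordered. This
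includes all ordinals, and all finite products of ordinals.

\begin{theorem}\label{noeth}
In a model of \IZFR, let $\Gamma$ be a pointed graph over $U$, and
suppose that the subspace $F=U\setminus\val{\wf(\Gamma)}$ is non-empty
and Noetherian. Then there are an open set $V\subseteq U$ and a pointed
graph $\Delta$ over $V$ such that
\[
V\models\mbox{``$\Delta$ is final''},\qquad
V\models\wf(\Gamma)\to\wf(\Delta),\qquad
V\not\models\wf(\Delta).
\]
Consequently {\rm ZF} is consistent.
\end{theorem}

\begin{proof}
Consider all the non-empty subsets of $F$ of the form
$V\setminus\val{\wf(\Delta)}$, where $V\subseteq U$ is open and $\Delta$
is a pointed graph over $V$. The set $F$ is one of them. Choose one,
\[ F'=V\setminus\val{\wf(\Delta)}, \]
whose closure in $F$ is minimal. Since $F'\subseteq F$, we have
$V\models\wf(\Gamma)\to\wf(\Delta)$. Since $F'$ is non-empty,
$V\not\models\wf(\Delta)$.

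To show that $\Delta$ is final, let $W\subseteq V$ be open, and let
$\Theta$ be a pointed graph over $W$ with
\[
W\models\wf(\Delta)\to\wf(\Theta)\quad\mbox{and}\quad
W\models(\wf(\Theta)\to\wf(\Delta))\to\wf(\Delta).
\]
We must show that $F''=W\setminus\val{\wf(\Theta)}$ is empty. Suppose
not. By the first assumption $F''\subseteq F'$. By minimality, $F''$ has
the same closure in $F$ as $F'$. The open set $W\cap\val{\wf(\Theta)}$
misses $F''$, so it misses the closure of $F''$, and so it misses $F'$.
That is, $W\models\wf(\Theta)\to\wf(\Delta)$. The second assumption now
gives $W\models\wf(\Delta)$, and then the first gives
$W\models\wf(\Theta)$. So $F''$ is empty after all.

The consistency of ZF follows from Theorem \ref{final}, applied at a
point of $F'$.
\end{proof}

\begin{corollary}
The following are equivalent: {\rm ZF} is consistent; \IZFR\ has a
Kripke model over a well-ordered frame; \IZFR\ has a Kripke model over a
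well-quasi-ordered frame; \IZFR\ has a model over a Noetherian space.
\end{corollary}

\begin{proof}
A model of ZF is a Kripke model with one node, so each statement implies
the next. Given a model over a Noetherian space, apply Theorem
\ref{noeth} to the loop, on any non-empty open set where it exists.
\end{proof}

\section{Models that contain a point yield ZF}

The spaces ordinarily used for topological models, such as the reals,
Cantor space and Baire space, are far from Noetherian. So is the binary
tree. But Theorem \ref{noeth} asks only that one set $F$ be Noetherian,
and $F$ may be a single point.

Say that a model has {\em standard integers} if
$\val{a\in\omega}=\bigcup_n\val{a=n}$ for every $a\in D$, where $n$
ranges over the numerals. Say that it {\em contains} a sequence of open
sets $U_0\supseteq U_1\supseteq\cdots$ if some $S\in D$ exists
throughout $U_0$ and satisfies $U_0\cap\val{n\in S}=U_n$ for all $n$. In
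the full model over a space, every such sequence is given by a subset of
$\omega$. So a submodel fails to contain the sequence only if it omits
that subset of $\omega$.

\begin{theorem}\label{point}
Suppose that a model of \IZFR\ with standard integers contains the
sequence $U_0\supseteq U_1\supseteq\cdots$, and let
$F=U_0\cap\bigcap_n\overline{U_n}$. If $F$ is non-empty and Noetherian,
and each $F\cap U_n$ is dense in $F$, then {\rm ZF} is consistent.
\end{theorem}

\begin{proof}
Pick a point of $F$. On some open neighborhood $U\subseteq U_0$ of it,
the model has the graph
\[ G=\{\langle m+1,m\rangle\mid m\in\omega\wedge m+1\in S\}. \]
Let $\Gamma=(G,0)$, and let $p$ be the statement
$\exists m\in\omega\;(m\notin S)$. Within $U$, the value of $m\notin S$
is the complement of $\overline{U_m}$. The integers being standard,
$U\setminus\val{p}=U\cap F$. We claim that
$U\models\wf(\Gamma)\leftrightarrow p$.

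First, since the $U_n$ decrease,
$U\models\forall m\in\omega\,(m+1\in S\to m\in S)$. So, reasoning in the
model, if $m\notin S$ then $m$ has no predecessor in $G$, and is
accessible. Also, if $k+1$ is accessible then so is $k$. Hence $0$ is
accessible, and $p$ implies $\wf(\Gamma)$.

For the converse we apply (A2) to the formula $\gamma\in\omega\to p$. It
suffices to show, for each standard $m$, that
\[ U\models(m+1\in S\to p)\to p. \]
Let $W\subseteq U$ be open, with $W\models m+1\in S\to p$. Then $W$
misses $F\cap U_{m+1}$. By density $W$ misses $F$, so $W\models p$. This
proves the claim.

So $U\setminus\val{\wf(\Gamma)}=U\cap F$, which is non-empty and
Noetherian. Now apply Theorem \ref{noeth}.
\end{proof}

\begin{corollary}
{\rm ZF} is consistent if \IZFR\ has a model with standard integers of
either of the following kinds:
\begin{enumerate}
\item a model over a Hausdorff space, containing a decreasing
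neighborhood base $(U_n)$ of some point;
\item a Kripke model over a tree of height $\omega$, containing the
sequence $U_n=\{\sigma\mid\sigma\geq b_n\}$ for some branch
$b_0<b_1<\cdots$, where $b_n$ is at level $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case $F$ is the given point, which lies in every $U_n$. In
the second, $\overline{U_n}$ is the set of nodes comparable with $b_n$.
So $F$ is the branch, which is well-ordered, and $F\cap U_n$ is a tail
of it, which is dense in $F$.
\end{proof}

\section{Well-founded models yield ZF}

Over a dense linear order neither of the previous sections need apply.
There, and for realizability, we assume instead that the model is
well-founded. It then turns out that the loop is final, so that
Friedman's original translation works without Collection.

A node $\sigma$ of a Kripke model is {\em well-founded} if there is no
sequence $(a_n)$ with $\sigma\models a_{n+1}\in a_n$ for all $n$. The
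model is {\em well-founded} if there are no sequences
$\sigma_0\leq\sigma_1\leq\cdots$ and $(a_n)$ with
$\sigma_n\models a_{n+1}\in a_n$ for all $n$.

\begin{theorem}
Suppose that a Kripke model of \IZFR\ satisfies one of the following:
\begin{enumerate}
\item every node is well-founded, and every sequence
$\sigma_0\leq\sigma_1\leq\cdots$ of nodes is either bounded or cofinal
(as it is in any linear frame);
\item the model is well-founded, and the frame is directed.
\end{enumerate}
Then the loop is final in the model, and {\rm ZF} is consistent.
\end{theorem}

\begin{proof}
Suppose that $\sigma_0\models\neg\neg\Acc(G,\gamma_0)$ but
$\sigma_0\not\models\Acc(G,\gamma_0)$. By (A1) we can choose,
successively, $\sigma_{n+1}\geq\sigma_n$ and $\gamma_{n+1}$ such that
\[
\sigma_{n+1}\models\gamma_{n+1}<\gamma_n\quad\mbox{and}\quad
\sigma_{n+1}\not\models\Acc(G,\gamma_{n+1}).
\]
Accessibility passes to predecessors, so no $\sigma_n$ forces
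$\Acc(G,\gamma_0)$. But above any node $\geq\sigma_0$ there is one that
does. So the sequence $(\sigma_n)$ is not cofinal.

In the first case the sequence is therefore bounded. Choose an upper
bound $\tau$ that forces $\Acc(G,\gamma_0)$. At $\tau$, take the
function $\rho$ of (A3). It is defined at each $\gamma_n$ with
$n\geq1$, and $\tau\models\rho(\gamma_{n+1})\in\rho(\gamma_n)$. This
contradicts the well-foundedness of $\tau$.

In the second case, choose $\tau_0\geq\sigma_0$ forcing
$\Acc(G,\gamma_0)$, and take $\rho$ at $\tau_0$. By directedness choose
$\tau_n\geq\tau_{n-1},\sigma_{n+1}$ for $n\geq1$. Then
$\tau_n\models\rho(\gamma_{n+1})\in\rho(\gamma_n)$ for $n\geq1$. This
contradicts the well-foundedness of the model.

So the loop is final. No node forces it to be well-founded, and Theorem
\ref{final} applies.
\end{proof}

A {\em realizability model} over a partial combinatory algebra consists
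of a non-empty set $D$ and, for $a,b\in D$, sets of realizers for
$a\in b$ and for $a=b$. The connectives are treated as by Kleene. The
quantifiers are treated as in McCarty's model \cite{Mc}: $e$ realizes
$\forall v\,\phi(v)$ if it realizes $\phi(a)$ for all $a\in D$, and it
realizes $\exists v\,\phi(v)$ if it realizes $\phi(a)$ for some
$a\in D$. All axioms, including those of equality, are required to be
realized. The model is {\em well-founded} if there is no sequence
$(a_n)$ such that each $a_{n+1}\in a_n$ is realized.

\begin{theorem}
In a well-founded realizability model of \IZFR, the loop is final. Hence
if there is such a model, then {\rm ZF} is consistent.
\end{theorem}

\begin{proof}
By (A1), some $r$ realizes
\[
\forall G\,\forall\gamma\,\big(\forall\gamma'\,
(\gamma'<\gamma\to\Acc(G,\gamma'))\to\Acc(G,\gamma)\big).
\]
By the recursion theorem there is an $f$ with $fu\simeq rf$ for all $u$.

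Fix $G\in D$, and let $B$ be the set of those $\gamma\in D$ for which
$\Acc(G,\gamma)$ is realized. Write $\gamma'\prec\gamma$ if
$\gamma'<\gamma$ is realized. By (A1), $B$ is closed under
$\prec$-predecessors. Moreover $\prec$ is well-founded on $B$. For
suppose $\gamma_0\succ\gamma_1\succ\cdots$ in $B$. Take $\rho\in D$ for
which the description in (A3) is realized. For $n\geq1$ take $a_n\in D$
for which $\rho(\gamma_n)=a_n$ is realized. Then each $a_{n+1}\in a_n$
is realized, contrary to assumption.

We show by induction on $\prec$ that, for $\gamma\in B$, $rf$ is defined
and realizes $\Acc(G,\gamma)$. If $u$ realizes $\gamma'<\gamma$, then
inductively $fu=rf$ realizes $\Acc(G,\gamma')$. So $f$ realizes
$\forall\gamma'\,(\gamma'<\gamma\to\Acc(G,\gamma'))$, and therefore $rf$
realizes $\Acc(G,\gamma)$.

Now if $u$ realizes $\neg\neg\Acc(G,\gamma)$, then $\gamma\in B$, and so
$fu$ realizes $\Acc(G,\gamma)$. As $f$ depends on neither $G$ nor
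$\gamma$, it realizes
\[ \forall G\,\forall\gamma\,(\neg\neg\Acc(G,\gamma)\to\Acc(G,\gamma)). \]
So the finality of the loop is realized. Since $\bot$ is not, Theorem
\ref{final} shows that ZF is consistent.
\end{proof}

\section{Provably recursive functions}

Our subject has been consistency, but Theorem \ref{noeth} gives a little
more, because it lets us start from any $\Gamma$ we like.

\begin{theorem}
Every $\Pi^0_2$ theorem of {\rm ZF} holds in every model of \IZFR\ over
a Noetherian space.
\end{theorem}

\begin{proof}
Suppose ZF proves $\forall n\in\omega\;\exists m\in\omega\;f(n,m)=0$,
where $f$ is primitive recursive. Suppose that at some point $n\in\omega$
holds and $\exists m\;f(n,m)=0$ does not. On a neighborhood of that
point, let $\Gamma=(G,0)$, where
\[ G=\{\langle m+1,m\rangle\mid m\in\omega\wedge\forall k\leq m\;f(n,k)\neq0\}. \]
Provably, $\wf(\Gamma)$ is equivalent to $\exists m\;f(n,m)=0$. From
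right to left, a zero $m$ has no predecessor, so it and all smaller
numbers are accessible. From left to right, use (A2) and the
decidability of the condition that defines $G$.

Take $V$ and $\Delta$ from Theorem \ref{noeth}, let $q$ be
$\wf(\Delta)$, and reason in the model on $V$. By Theorem \ref{final}
the translations of the theorems of ZF hold. In the sense of the
translation, $0$ is the empty set and $k+1$ is the successor of $k$, and
by induction $\omega$ is the least inductive set. ZF proves the
recursion equations of each primitive recursive function $g$. So, by
induction on the definition of $g$ and then on its arguments,
$g(\vec k)=l$ implies $(g(\vec k)=l)^q$.

The translation of our theorem of ZF gives
$J\,\exists m\in\omega\;(f(n,m)=0)^q$. Let $m$ be a witness. If
$f(n,m)=0$, then $\wf(\Gamma)$ holds, and hence so does $q$. If
$f(n,m)=l+1$, then $(f(n,m)=l+1)^q$ holds as well as $(f(n,m)=0)^q$, and
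$q$ follows since ZF proves that $0$ is not a successor. So
$V\models q$, contrary to the choice of $V$ and $\Delta$.
\end{proof}

Thus no Kripke model over a finite or well-ordered frame, however
non-standard its integers, can show that a provably recursive function
of ZF is not provably total in \IZFR.

Each argument above ends by finding a final graph. In a general model,
the passage from $\Delta$ to $\Theta$ in the proof of Theorem
\ref{noeth} might go on forever, and the model need not contain any set
that records the whole descent. That is the obstacle to removing our
hypotheses. We do not know how to get around it even for well-founded
Kripke models over the binary tree.

\begin{thebibliography}{99}
\bibitem{Ca} M. Carneiro, CIC + EM $\vdash$ Con(ZF): the consistency of
ZF in type theory with excluded middle and no choice, arXiv:2609.23143.
\bibitem{F1} H. Friedman, The consistency of classical set theory
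relative to a set theory with intuitionistic logic, {\em J. Symbolic
Logic} 38 (1973), 315--319.
\bibitem{F2} H. Friedman, Classically and intuitionistically provably
recursive functions, in {\em Higher Set Theory}, Lecture Notes in
Mathematics 669, Springer, 1978, 21--27.
\bibitem{FS} H. Friedman and A. \v{S}\v{c}edrov, The lack of definable
witnesses and provably recursive functions in intuitionistic set
theories, {\em Advances in Mathematics} 57 (1985), 1--13.
\bibitem{Je} H. Jeon, The proof-theoretic strength of constructive
second-order set theories, arXiv:2312.12854.
\bibitem{JH} H. Jeon and J. E. Hanson, The Axiom of Double Complement
and its opposites, arXiv:2606.00861.
\bibitem{Lu} R. S. Lubarsky, Independence results around Constructive
ZF, {\em Annals of Pure and Applied Logic} 132 (2005), 209--225;
arXiv:1510.00465.
\bibitem{Mc} D. C. McCarty, Realizability and recursive set theory,
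{\em Annals of Pure and Applied Logic} 32 (1986), 153--183.
\bibitem{Mo} W. Moczyd\l owski, Normalization of IZF with Replacement,
{\em Logical Methods in Computer Science} 4 (2:1) (2008), 1--29.
\bibitem{My} J. Myhill, Some properties of intuitionistic
Zermelo-Fraenkel set theory, in {\em Cambridge Summer School in
Mathematical Logic}, Lecture Notes in Mathematics 337, Springer, 1973,
206--231.
\bibitem{Po} W. C. Powell, Extending G\"odel's negative interpretation
to ZF, {\em J. Symbolic Logic} 40 (1975), 221--229.
\end{thebibliography}

\end{document}
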